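# On generic automorphisms of distal homogeneous structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every distal finitely homogeneous structure, the orbits of a finite set under a partial automorphism can be determined by prescribing finitely many further values. Hence such a structure has a generic automorphism whenever its automorphisms can be amalgamated. Without this proviso the conclusion fails, and it is undecidable whether a finitely bounded distal homogeneous structure has a generic automorphism.

## 1 Introduction

Following Truss [Tru92], we call an automorphism of a countable structure *generic* when its conjugacy class is comeagre. A basic problem is to say which homogeneous structures have one. In the presence of an order, orbits cannot always be closed into cycles, and positive results have been obtained one structure at a time. They cover $(\mathbf Q,<)$ and the random poset [Tru92, KT01], the ordered boron tree and the ordered poset [KM20], the universal Ważewski dendrite [Duc20], the universal meet-tree [KRS21] and, most recently, the universal two-sorted ultrametric space [BKKM26].

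The proofs in [KRS21] and [BKKM26] have two halves. The longer one classifies the possible orbits, in order to extend a finite partial automorphism until its orbits are determined. The shorter one amalgamates total automorphisms. Kaplan, Rzepecki and Siniora ask for the general theorem behind such results [KRS21, Question 1.1], and propose to look for it among NIP $\aleph_0$-categorical structures.

We address this question for finitely homogeneous structures that are *distal*, that is, NIP and purely unstable in the sense of Simon [Sim13]. The first half turns out to be automatic. The second half can fail, and no algorithm recognises when a generic automorphism exists.

**Main Theorem.**

1. *Let $M$ be a distal finitely homogeneous structure. Every finite partial automorphism $p$ of $M$ has a finite extension $q$ such that the type of $(\sigma^n a : n\in\mathbf Z,\ a\in\operatorname{dom}p)$ is the same for all automorphisms $\sigma\supseteq q$. If $M$ has equivariant amalgamation (Definition 2.4), then it has a generic automorphism.*
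2. *From a first-order sentence $\chi$ one can compute a finitely bounded distal structure $M$, homogeneous in a finite binary relational language, such that $\operatorname{Aut}(M)$ has a dense conjugacy class, and $M$ has a generic automorphism if and only if $\chi$ has a finite model.*

(See Theorem 4.4, Corollary 5.1 and Theorem 5.5.) ◊

Part (1) settles two open cases. The convexly ordered universal two-sorted ultrametric space has a generic automorphism, which answers a question from [BKKM26]. So does the lexicographically ordered universal meet-tree, as suggested in the closing remark of [KRS21].

Part (2) shows that NIP is not sufficient, even with a finite language and a dense conjugacy class. By Trakhtenbrot's theorem, it also rules out any effective characterisation of the finitely bounded homogeneous structures with a generic automorphism. We know of no earlier result of either kind.

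The proof of (1) does not classify orbits. We let automorphisms act on the spaces of types over $M$, and approximate $p$ by a limit of automorphisms that has finite image. Distality then turns the points of this image into trapping regions for an actual automorphism. Trapping regions are a standard tool for generic homeomorphisms [AHK03], and our use of distality is modelled on compressible types [BKS]. For (2), we use the fact that an order-reversing map has a unique fixed cut. This lets an automorphism pick out the operation tables of an algebra, although $M$ itself is tame.

Part (1) has two limitations. Its conclusion is weaker than being determined in the sense of [KT01], since $q$ controls the orbits of $\operatorname{dom}p$ and not those of $\operatorname{dom}q$. Also, the unordered meet-tree and the unordered ultrametric space are not distal, so (1) does not contain the main theorems of [KRS21] and [BKKM26].

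Section 2 collects the background. Section 3 constructs the structures for (2) and gives the obstruction. Section 4 determines orbits in distal structures. Section 5 produces generic automorphisms and completes both parts.

We leave three problems open.

**Question 1.1.** Does the first assertion of (1) hold in every NIP finitely homogeneous structure?

**Question 1.2.** Does every distal finitely homogeneous Ramsey structure have a generic automorphism?

**Question 1.3.** Is it decidable whether a finitely bounded homogeneous structure has ample generics?

## 2 Preliminaries

### Homogeneous and distal structures

Throughout, $M$ is the limit of a Fraïssé class $\mathcal K$ of finite structures. We write $G=\operatorname{Aut}(M)$, and $G_A$ for the pointwise stabiliser of $A$.

We call $M$ *finitely homogeneous* if it is interdefinable with a homogeneous structure in a finite relational language. Then $M$ is $\aleph_0$-categorical, and there is a number $r$ such that the type of any tuple is determined by the types of its subtuples of length at most $r$. A relational $M$ is *finitely bounded* if $\mathcal K$ is defined by finitely many forbidden substructures, its *bounds*. To compute $M$ means to compute its language and its bounds.

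**Definition 2.1.** A finitely homogeneous $M$ is *distal* if for each $n$ there is $k$ with the following property. For all $a\in M^n$ and finite $B\subseteq M$, there is $B_0\subseteq B$ with $|B_0|\le k$ and $\operatorname{tp}(a/B_0)\vdash\operatorname{tp}(a/B)$. ◊

This agrees with the usual definition by [CS15, Theorem 21]. It gives polynomially many types over finite sets, and hence NIP.

**Remark 2.2.** If $\operatorname{tp}(a/B_1)\vdash\operatorname{tp}(a/B)$ and $\operatorname{tp}(a'/B_2a)\vdash\operatorname{tp}(a'/Ba)$, where $B_1,B_2\subseteq B$, then $\operatorname{tp}(aa'/B_1B_2)\vdash\operatorname{tp}(aa'/B)$. In our examples, each element of a generated substructure is a term in boundedly many generators. To prove distality, it therefore suffices to reach any given element from any finite substructure in boundedly many steps of the following kind: add one element whose type over the current substructure is isolated by boundedly many parameters. ◊

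### Generic automorphisms

The next criterion is due to Ivanov [Iva99] and to Kechris and Rosendal [KR07]. We use its topological form [BMT17, Proposition 3.2], with the terminology of [KRS21].

**Fact 2.3.** *$G$ has a dense conjugacy class if and only if*

> (JEP) *any two nonempty open subsets of $G$ have conjugates that meet.*

*In that case every conjugacy class is meagre or comeagre, and a comeagre one exists if and only if*

> (EAP) *for all finite $A$ and nonempty open $U\subseteq G$, there is a nonempty open $U'\subseteq U$ such that any two nonempty open subsets of $U'$ have $G_A$-conjugates that meet.*

**Definition 2.4.** A *pair* $(B,\beta)$ is a structure $B$, possibly infinite or empty, whose age is contained in $\mathcal K$, together with an automorphism $\beta$. Embeddings of pairs commute with the automorphisms. A pair is an *amalgamation base* if any two pairs extending it can be amalgamated over it. We say that $M$ has *equivariant amalgamation* if every pair is an amalgamation base.

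For $\sigma\in G$ and finite $A$, the *orbit type* of $A$ is $\operatorname{tp}(\sigma^na : n\in\mathbf Z,\ a\in A)$. We write $A^\sigma$ for the substructure generated by these elements. ◊

The following is a variant of [KRS21, Lemma 4.3].

**Lemma 2.5.** *Suppose that $A$ has the same orbit type under $\sigma_1$ and $\sigma_2$, and that $(A^{\sigma_1},\sigma_1)$ is an amalgamation base. Then any neighbourhoods of $\sigma_1$ and $\sigma_2$ have $G_A$-conjugates that meet.*

*Proof.* The map $\sigma_1^na\mapsto\sigma_2^na$ induces an embedding of $(A^{\sigma_1},\sigma_1)$ into $(M,\sigma_2)$. So there are a pair $(D,\delta)$ and embeddings $j_i\colon(M,\sigma_i)\to(D,\delta)$ that agree on $A$.

Take a finite $E\supseteq A$ such that the cosets $\sigma_iG_E$ lie in the given neighbourhoods. Let $e$ embed into $M$ the substructure of $D$ generated by the two sets $j_i(E\cup\sigma_iE)$. By homogeneity, there are $g_i\in G$ agreeing with $ej_i$ on $E\cup\sigma_iE$, and $\sigma\in G$ with $\sigma e=e\delta$ on $j_1E\cup j_2E$. Then $g_i^{-1}\sigma g_i\in\sigma_iG_E$ and $g_1^{-1}g_2\in G_A$. ∎

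**Remark 2.6.** Let $L_1,L_2$ be linear orders that agree on $L_0=L_1\cap L_2$. To order their union, it is enough to choose, in each cut of $L_0$, whether the new points of $L_1$ come before or after those of $L_2$. The *standard merge* always puts $L_1$ first. ◊

## 3 There need not be a generic automorphism

Fix a finite signature $\Sigma$ of function symbols and a universal $\Sigma$-sentence $\psi$. A *diagram* is a finite list of equations $f(x_{i_1},\dots,x_{i_k})=x_l$ in variables $x_1,\dots,x_n$. It *occurs* in an algebra if some $n$ distinct elements satisfy it.

List the ways in which the values of the subterms of $\psi$ can coincide in a counterexample. This computes finitely many diagrams, called *forbidden*, such that an algebra satisfies $\psi$ exactly when none of them occurs in it.

### Systems

**Definition 3.1.** A *system* has elements of the following kinds.

- *Sheets.* Every element lies on a sheet, and a sheet lies on itself.
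- *Vertices.*
- *$f$-entries*, for each $k$-ary $f\in\Sigma$. An $f$-entry has a *source* $(t,x_1,\dots,x_k)$, which is a tuple of vertices, and a *label*, which is a vertex.
- *$\delta$-errors*, for each forbidden diagram $\delta$ with $n$ variables and $m$ equations. A $\delta$-error has a source $(t,x_1,\dots,x_n,y_1,\dots,y_m)$, where $t$ is a vertex and the $x_i$ are distinct vertices. If the $j$-th equation is $f(x_{i_1},\dots,x_{i_k})=x_l$, then $y_j$ is an $f$-entry with source $(t,x_{i_1},\dots,x_{i_k})$ and label $x_l$. The label of the error is a vertex greater than $t$.

The source and label of an element lie on its sheet. Each entry and each error is coloured red or blue.

The vertices on one sheet form a *line*. So do the $f$-entries with one source, and the $\delta$-errors with one source. Every line is linearly ordered.

Finally, there is a fixed-point-free involution $\iota$ which preserves kinds and colours and commutes with taking sheets, sources and labels. It preserves the order of vertices and **reverses** the order of entries and of errors. The pairs $\{o,\iota o\}$ of sheets are called *blocks*, and the blocks are linearly ordered. ◊

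An entry should be read as saying "according to $t$, the value of $f(\bar x)$ is my label". An error demands a higher vertex when the statements made by $t$ violate $\psi$.

As a signature we take unary predicates for kinds and colours, a relation $<$, and unary functions for $\iota$, the sheet, the label and the coordinates of the source. Where a function does not apply, it is the identity. Systems are then the models of a universal sentence computable from $\psi$, and each element generates a subsystem of bounded size.

By a *source* we mean any tuple on one sheet that has one of the two forms above, together with the relevant $f$ or $\delta$. Its line may be empty. A system is *complete* if the line of every source is nonempty.

Domains of partial automorphisms will be subsystems. An element $x$ is *mirrored* by a partial or total automorphism $\sigma$ if $\sigma x=\iota x$, or equivalently $\sigma\iota x=x$. The mirrored elements form a subsystem. If a source is mirrored, then $\sigma\iota$ is order-reversing on its line, so **that line has at most one mirrored element**.

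**Lemma 3.2.** *If the elements mirrored by a finite partial automorphism contain a complete subsystem $F$ with a vertex, then $\psi$ has a finite model.*

*Proof.* Take a sheet of $F$ that has a vertex. Let $X$ be its set of vertices in $F$, and put $t=\max X$. Define $f(\bar x)$ to be the label of the unique $f$-entry of $F$ with source $(t,\bar x)$. An occurrence of a forbidden diagram in this algebra would give an error source in $F$ beginning with $t$. By completeness $F$ would contain an error with that source, and its label would exceed $t$. ∎

### Amalgamation

**Lemma 3.3.** *Let $\beta$ be an automorphism of a system $B$ whose mirrored elements form a complete system. If $(C_1,\sigma_1)$ and $(C_2,\sigma_2)$ are systems with automorphisms extending $(B,\beta)$, and $C_1\cap C_2=B$, then they have an amalgam with universe $C_1\cup C_2$.*

*Proof.* Put $\sigma=\sigma_1\cup\sigma_2$. Only the orders remain to be defined. For blocks and vertices, use the standard merge.

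Now let $L$ be a line of entries or errors. If its source is not in $B$, then $L$ lies in a single $C_i$ and is already ordered. So consider the lines with source in $B$. They are permuted by the maps $\sigma^n$, which must preserve their orders, and by the maps $\sigma^n\iota$, which must reverse them.

If the source of $L$ is mirrored, then $L$ contains a unique mirrored element $y$, and $y\in B$. In each cut of $L\cap B$, put the new points of $C_1$ nearer to $y$ than those of $C_2$. This rule is invariant under $\sigma$ and $\iota$.

**Claim.** *If some $\sigma^n\iota$ fixes a source $s$, then $s$ is mirrored.*

*Proof of Claim.* Let $o$ be the sheet of $s$. Then $\sigma^no=\iota o$, so $n\ne0$. Since the blocks are linearly ordered, $\sigma$ fixes the block of $o$. It follows that $\sigma o=\iota o$ and that $n$ is odd.

Put $\rho=\sigma\iota$, so that $\rho^n$ fixes $s$. The map $\rho$ is increasing on the vertices of $o$, so it fixes every vertex in $s$. Hence it fixes the source of every entry $y$ in $s$, and $\rho^2$ is increasing on the line of $y$. From $\rho^{2n}y=y$ we get $\rho^2y=y$. Since $n$ is odd and $\rho^ny=y$, we conclude that $\rho y=y$. ∎

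By the Claim, each remaining line is stabilised only by maps of the form $\sigma^n$, and these preserve the standard merge. Choose one line in each orbit of $\langle\sigma,\iota\rangle$, use the standard merge on it, and transport the result along the orbit. ∎

The identity mirrors nothing. So Lemma 3.3 shows that the finite systems form a Fraïssé class. Let $M_\psi$ be its limit.

**Proposition 3.4.** *$M_\psi$ is distal, and its automorphism group satisfies (JEP). It is interdefinable with a finitely bounded homogeneous structure in a finite binary language, computable from $\psi$.*

*Proof.* For (JEP), apply Lemma 2.5 with $A=\emptyset$, using Lemma 3.3.

All function symbols are unary, and up to equivalence there are finitely many terms. Name each atomic formula by a relation symbol. This gives a finite binary language in which $M_\psi$ is homogeneous.

Let $c\ge4$ bound the number of variables in the axioms of systems. Suppose that every substructure of size at most $c$ of a finite relational structure $R$ embeds in $M_\psi$. Take the formal terms $\theta(a)$ for $a\in R$, and identify and order them as the relations of $R$ prescribe. That this is well defined, and satisfies the axioms, can be checked on $c$ elements of $R$ at a time. So we obtain a system containing $R$. Thus the bounds have size at most $c$, and they can be found by inspecting systems of bounded size.

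For distality, we use Remark 2.2. Add an element after its sheet, source and label have been added. Its type is then isolated by these and by its at most two neighbours on its line. For a new sheet, use the neighbouring blocks. ∎

### The obstruction

**Lemma 3.5.** *Let $p$ be a finite partial automorphism of $M_\psi$.*

1. *If $p$ mirrors a sheet $o$, then $p$ can be extended to mirror a new vertex on $o$, above all the vertices of $o$ in its domain and range.*
2. *Suppose that $p$ mirrors a source $s$ but no element of its line $L$. Let $w$ be a mirrored vertex that is allowed as a label on $L$. Then $p$ can be extended to mirror an element of $L$ with label $w$ and either colour.*

*In each case, only the new element and its $\iota$-image are added to the domain.*

*Proof.* Part (1) is immediate. For (2), the map $\rho=p\iota$ restricts to a finite order-reversing partial map of $L$ without fixed points. Therefore
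$$\min(x,\rho x)<\max(x',\rho x')\qquad\text{for all }x,x'\in L\cap\operatorname{dom}p.$$
By the extension property of $M_\psi$, there is $y\in L$ with the required label and colour, above all these minima and below all these maxima. Then $x<y$ if and only if $\rho x>y$, that is, if and only if $px<\iota y$. So we may extend $p$ by exchanging $y$ and $\iota y$. ∎

**Proposition 3.6.** *If $\psi$ has no finite model, then every conjugacy class of $\operatorname{Aut}(M_\psi)$ is meagre.*

*Proof.* By Fact 2.3 and Proposition 3.4, it suffices to refute (EAP). Let $A$ be the subsystem generated by one vertex. The restriction $p$ of $\iota$ to $A$ is a partial automorphism. Let $q\supseteq p$ be any finite partial automorphism.

Let $F$ be the least subsystem containing $A$ with the following closure property: if a source lies in $F$ and its line has an element mirrored by $q$, then that element lies in $F$. All elements of $F$ are mirrored by $q$. By Lemma 3.2, $F$ is not complete. So there is a source $s$ in $F$ whose line has no element mirrored by $q$.

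Lemma 3.5(1) provides a mirrored vertex high enough to serve as a label. Lemma 3.5(2) then gives extensions $q_1,q_2$ of $q$ that mirror, respectively, a red element $y_1$ and a blue element $y_2$ of this line.

Suppose that $\sigma_i\supseteq q_i$ are automorphisms and that $g\sigma_1g^{-1}=\sigma_2$ for some $g\in G_A$. Then $g$ sends elements mirrored by $\sigma_1$ to elements mirrored by $\sigma_2$. So if $g$ fixes a source in $F$, it fixes the element of its line mirrored by $q$, when there is one. By minimality of $F$, it follows that $g$ fixes $F$ pointwise. In particular $gs=s$, so $gy_1=y_2$. This is impossible, as the colours differ. ∎

**Remark 3.7.** The sentence $\forall x\,(x\ne x)$ already gives a distal finitely homogeneous structure with a dense conjugacy class and no generic automorphism. ◊

## 4 Determined orbits

In this section $M$ is any distal finitely homogeneous structure, and $r$ is as in Section 2. Fix a finite $A\subseteq M$ and put $V=G_A$.

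Let $X_n$ be the compact space of $n$-types over $M$, so that $X_0$ is a single point $*$. The group $G$ acts on $X_n$ by homeomorphisms. We identify a tuple from $M$ with its type. For $p\in X_n$ and finite $B\subseteq M$, let $[p|B]$ be the clopen set of types that agree with $p$ over $B$.

### Compressing neighbourhoods

Let $Y=X_{n_1}\times\dots\times X_{n_m}$, with the diagonal action. For $y=(p_1,\dots,p_m)\in Y$, put $[y|B]=\prod_i[p_i|B]$. We call these sets *boxes*. The boxes $[y|B]$ form a neighbourhood basis at $y$.

**Lemma 4.1.** *The boxes in $Y$ fall into finitely many $V$-orbits. Every point of $Y$ has a neighbourhood basis of boxes from a single orbit.*

*Proof.* Types over finite sets are realised in $M$. So by distality there is $k$ such that every box has the form $[y|B_0]$ with $|B_0|\le k$. There are finitely many $V$-orbits of such sets $B_0$, and finitely many types over each of them. This proves the first assertion.

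For the second, write $M$ as an increasing union of finite sets $B_j$. Infinitely many of the boxes $[y|B_j]$ lie in one orbit. ∎

A *minimal set* is a minimal nonempty closed $V$-invariant set.

**Corollary 4.2.**

1. *Every $y\in Y$ lies in arbitrarily small boxes $C$ with the following property: for each neighbourhood $W$ of $y$, there is $v\in V$ with $vC\subseteq W$.*
2. *$Y$ has finitely many minimal sets.*

*Proof.* Any box from the basis in Lemma 4.1 satisfies (1). For (2), suppose that $y$ and $y'$ have bases in the same orbit. A box from the basis at $y'$ can then be moved into any neighbourhood of $y$, so $y\in\overline{Vy'}$. Thus points of distinct minimal sets require distinct orbits of boxes. ∎

Let $X=X_0\sqcup\dots\sqcup X_r$. The next lemma is close in spirit to the finite externally definable Ramsey degrees of [KLM22].

**Lemma 4.3.** *Some map $u\colon X\to X$ in the pointwise closure of $V$ has finite image.*

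*Proof.* The closure of $V$ in $X^X$ is compact, and $V$ acts on it by composition on the left. Choose a minimal set $I$ for this action, and any $u\in I$.

Fix $n\le r$. For $p,p'\in X_n$, the evaluation map $h\mapsto(hp,hp')$ is continuous and equivariant. It therefore sends $I$ onto a minimal set in $X_n^2$, and this set contains $(up,up')$.

A minimal set in $X_n^2$ is either contained in the diagonal or disjoint from it. In the second case, compactness gives a finite $B$ such that the two coordinates of each of its points differ over $B$. By Corollary 4.2(2), a single $B$ works for all such minimal sets. So distinct members of $u(X_n)$ differ over $B$. There are only finitely many $n$-types over $B$. ∎

### Trapping the orbits

**Theorem 4.4.** *Let $M$ be distal and finitely homogeneous, let $A\subseteq M$ be finite, and let $U\subseteq G$ be nonempty and open. There is a nonempty open $U'\subseteq U$ on which the orbit type of $A$ is constant.*

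*Proof.* After enlarging $A$, we may assume that $U\supseteq\sigma_0V$ for some $\sigma_0\in G$. Take $u$ from Lemma 4.3 and put $\tau=\sigma_0u$. Then $\tau$ is a pointwise limit of elements of $\sigma_0V$. Its image $T$ is finite and contains $*$.

For a tuple $\bar a$ from $M$, possibly empty, and a type $p$, write $\bar a^\frown p$ for the type of $(\bar a,b)$, where $b$ realises $p$. This is continuous in $p$, and $g(\bar a^\frown p)=g\bar a^\frown gp$ for $g\in G$. Call $(\bar a,t)$ *admissible* if $\bar a$ is a tuple from $A$, $t\in T$, and $\bar a^\frown t$ has at most $r$ variables. There are finitely many admissible pairs.

Apply Corollary 4.2(1) to the point $(t)_{t\in T}$. We obtain clopen sets $C_t$ with $t\in C_t\subseteq[t|A]$, which one element of $V$ can move simultaneously into any prescribed neighbourhoods of the points $t$.

**Claim.** *There is a nonempty open $U'\subseteq U$ such that every $\sigma\in U'$ satisfies*
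$$\sigma(\bar a^\frown C_t)\subseteq C_{\tau(\bar a^\frown t)}\qquad\text{for all admissible }(\bar a,t).\tag{$\dagger$}$$

*Proof of Claim.* Choose $g\in\sigma_0V$ so close to $\tau$ that $g(\bar a^\frown t)\in C_{\tau(\bar a^\frown t)}$ for all admissible pairs. By continuity, there are neighbourhoods $W_t$ of $t$ such that
$$g(\bar a^\frown W_t)\subseteq C_{\tau(\bar a^\frown t)}$$
for all admissible pairs. Choose $v\in V$ with $vC_t\subseteq W_t$ for all $t\in T$. Since $v$ fixes each $\bar a$, the automorphism $gv\in\sigma_0V$ satisfies $(\dagger)$.

Let $D\supseteq A$ be a finite set over which all the $C_t$ are defined. The group $G_D$ preserves each set $\bar a^\frown C_t$. So $U'=gvG_D$ is as required. ∎

Let $\bar a_0,\dots,\bar a_n$ be tuples from $A$, possibly empty, of total length at most $r$. Define elements of $T$ by
$$t_n=*,\qquad t_{j-1}=\tau(\bar a_j{}^\frown t_j).$$
For $\sigma\in U'$, put
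$$b_j=(\bar a_j,\ \sigma\bar a_{j+1},\ \dots,\ \sigma^{n-j}\bar a_n).$$
We show by downward induction that $b_j\in\bar a_j{}^\frown C_{t_j}$. This is clear for $j=n$. If it holds for $j$, then $\sigma b_j\in C_{t_{j-1}}$ by $(\dagger)$. Since $b_{j-1}=(\bar a_{j-1},\sigma b_j)$, it holds for $j-1$.

Now $C_{t_0}\subseteq[t_0|A]$, so $\operatorname{tp}(b_0)$ is the restriction of $\bar a_0{}^\frown t_0$ to the empty set. This does not depend on $\sigma$.

Any tuple of at most $r$ elements of the form $\sigma^ma$, with $a\in A$, becomes such a $b_0$ after we permute its coordinates and apply a power of $\sigma$. By the choice of $r$, the whole orbit type is independent of $\sigma\in U'$. ∎

**Remark 4.5.** The proof also shows that the resulting orbit type is eventually periodic. A run of empty tuples $\bar a_j$ applies a power of $\tau$ to a point of the finite set $T$. Hence there are $R,N\ge1$ such that the type of $(\sigma^{m_1}a_1,\dots,\sigma^{m_l}a_l)$, where $m_1\le\dots\le m_l$, is unchanged when a gap $m_{i+1}-m_i\ge R$ is lengthened by $N$. ◊

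## 5 Finding generic automorphisms

**Corollary 5.1.** *A distal finitely homogeneous structure with equivariant amalgamation has a generic automorphism.*

*Proof.* Lemma 2.5 with $A=\emptyset$ gives (JEP). Together with Theorem 4.4, it gives (EAP). Now apply Fact 2.3. ∎

Theorem 4.4 and Corollary 5.1 prove part (1) of the Main Theorem.

### Ultrametric spaces and trees

An *ordered ultrametric space* has two sorts. One is a linear order of distances with least element $0$. The other is a set of points, with an ultrametric $d$ and a linear order $\prec$ in which all balls are convex. The finite ones form a Fraïssé class, whose limit is the structure $\mathbb U^\prec$ of [BKKM26].

A *lexicographic meet-tree* is a meet-tree with a linear order $\unlhd$ that extends the tree order and satisfies the following condition: if $b\unlhd a$ and $a\wedge a'>a\wedge b$, then $b\unlhd a'$. Let $\mathbf T^{\mathrm{lex}}$ be the limit of the finite ones.

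Both limits are finitely homogeneous, since types are determined by comparisons between elements and distances, or meets, of pairs.

**Lemma 5.2.** *$\mathbb U^\prec$ and $\mathbf T^{\mathrm{lex}}$ have equivariant amalgamation.*

*Proof.* Let $C_1,C_2$ be ordered ultrametric spaces with intersection $B$. We construct an amalgam without making any choices. Any automorphisms of $C_1$ and $C_2$ that restrict to the same automorphism of $B$ will then extend to it.

Let $\Delta$ be the standard merge of the two sets of distances. Let $\hat\Delta$ be the set of its upward closed subsets, ordered by reverse inclusion. We identify $\rho\in\Delta$ with $[\rho,\infty)$. For points $x\in C_1$ and $y\in C_2$, put
$$d(x,y)=\{\rho\in\Delta:\ d(x,b)\le\rho\text{ and }d(b,y)\le\rho\text{ for some point }b\in B\}.$$
This agrees with the old distance when $x$ or $y$ lies in $B$, and it is nonzero when $x\ne y$. For each $\rho\in\Delta$, the relation $d\le\rho$ is transitive on $C_1\cup C_2$, because the two ultrametrics agree on $B$. So $d$ is an ultrametric with values in $\hat\Delta$.

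Given a closed ball of radius $\rho>0$ in $\hat\Delta$, call the classes of the relation $d<\rho$ on it its *cones*. By the definition of $d$, a cone that meets both $C_1$ and $C_2$ also meets $B$. By convexity, the order of $C_i$ induces a linear order on the cones that meet $C_i$. These two orders agree on their intersection, and we take their standard merge.

To compare distinct points $x,y$, compare their cones in the ball of radius $d(x,y)$ that contains them. This gives a linear order with convex balls, and it extends the orders of $C_1$ and $C_2$. This proves the lemma for $\mathbb U^\prec$.

We reduce trees to this case. Given a lexicographic meet-tree $C$, let $C^*$ be the following space. Its points are the elements of $C$, ordered by $\unlhd$. Its nonzero distances form a second copy of $C$, ordered by the reverse of $\unlhd$. For $x\ne y$, put $d(x,y)=x\wedge y$. This is an ultrametric. Its balls are convex, because $x\unlhd y\unlhd z$ implies $x\wedge y\ge x\wedge z$.

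Conversely, given an ordered ultrametric space $E$, let $E^\dagger$ consist of the pairs $(Z,\rho)$, where $Z$ is a closed ball of radius $\rho$. Put $(Z,\rho)\le(Z',\rho')$ if $Z\supseteq Z'$ and $\rho\ge\rho'$. This is a meet-tree: balls of radii $\rho,\rho'$ around $x,y$ have as their meet the ball of radius $\max(\rho,\rho',d(x,y))$ around $x$. Incomparable elements are disjoint balls. Ordering them by $\prec$ makes $E^\dagger$ lexicographic.

Whenever $C^*\subseteq E$, sending $x$ to the ball of radius $x$ around the point $x$ embeds $C$ in $E^\dagger$. Both constructions respect automorphisms. So if $E$ is an equivariant amalgam of $C_1^*$ and $C_2^*$ over $B^*$, then $E^\dagger$ is an equivariant amalgam of $C_1$ and $C_2$ over $B$. ∎

**Corollary 5.3.** *$\mathbb U^\prec$ and $\mathbf T^{\mathrm{lex}}$ have generic automorphisms.*

*Proof.* By Corollary 5.1 and Lemma 5.2, it remains to check distality. We use Remark 2.2, with $B$ a finite substructure.

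In $\mathbb U^\prec$, the type of a new distance is isolated by its neighbours among the distances of $B$. Given a new point $x$, first add its distances to its $\prec$-neighbours $x^\pm$ in $B$. These neighbours and distances isolate the type of $x$. Indeed, $d(b,x)=\max(d(b,x^-),d(x^-,x))$ for $b\preceq x^-$, and symmetrically on the other side.

In $\mathbf T^{\mathrm{lex}}$, given $x$, first add $x'=\max_{b\in B}x\wedge b$. If $x'\notin B$, its type is isolated by the least element of $B$ above it and the greatest element of $B$ below it, if there is one. The *cones* at $x'$ are the classes of the relation $y\wedge y'>x'$, and they are linearly ordered by $\unlhd$. If $x\ne x'$, then the cone of $x$ misses $B$. The type of $x$ is then isolated by $x'$ together with representatives of the nearest cones on either side that meet $B$. ∎

### Undecidability

We return to the structures of Section 3. They need not have equivariant amalgamation, but Lemma 3.3 supplies enough amalgamation bases.

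**Proposition 5.4.** *If $\psi$ has arbitrarily large finite models, then $M_\psi$ has a generic automorphism.*

*Proof.* By Proposition 3.4, it suffices to verify (EAP). Given $A$ and $U$, choose a finite partial automorphism $p$ with $A\subseteq\operatorname{dom}p$, all of whose extensions in $G$ lie in $U$. We extend $p$ so that its mirrored elements form a complete system.

Treat each mirrored block in turn. Choose a sheet $o$ in it and proceed as follows. The other sheet is taken care of by $\iota$.

1. By Lemma 3.5(1), add one or more mirrored vertices, until the set $X$ of mirrored vertices on $o$ has the size of a model of $\psi$. Fix such a model with universe $X$, and put $t=\max X$. Since $t$ is new, no entry in the domain has a source beginning with $t$.
2. By Lemma 3.5(2), add a mirrored entry for each entry source in $X$ that lacks one. For an $f$-entry with source $(t,\bar x)$, use as label the value of $f(\bar x)$ in the model. For other sources, use the label $t$.
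3. Since the model satisfies $\psi$, no mirrored error source begins with $t$. So $t$ is allowed as a label for all the mirrored error sources on $o$. Add a mirrored error with label $t$ for each of them that lacks one.

Errors do not occur in sources, so the resulting partial automorphism $p'$ has a complete system of mirrored elements. Put $A'=\operatorname{dom}p'$.

Let $\sigma\in G$ extend $p'$. Since all functions are unary, $(A')^\sigma=\bigcup_n\sigma^nA'$. If $a\in A'$ and $\sigma^na$ is mirrored by $\sigma$, then so is $a$, and hence $\sigma^na\in\{a,\iota a\}$. Thus the mirrored elements of $(A')^\sigma$ are exactly those of $p'$. By Lemma 3.3, $((A')^\sigma,\sigma)$ is an amalgamation base.

The structure $M_\psi$ is distal. So Theorem 4.4 gives a nonempty open set $U'$ of extensions of $p'$ on which the orbit type of $A'$ is constant. By Lemma 2.5, $U'$ witnesses (EAP). ∎

The following theorem gives part (2) of the Main Theorem.

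**Theorem 5.5.** *From a first-order sentence $\chi$ one can compute a universal sentence $\psi$ such that $M_\psi$ has a generic automorphism if and only if $\chi$ has a finite model.*

*Consequently, no algorithm decides from the bounds of a finitely bounded homogeneous structure whether it has a generic automorphism. This holds even for binary distal structures whose automorphism group has a dense conjugacy class.*

*Proof.* We may assume that $\chi$ is relational. Relativise it to a new unary predicate, assert that this predicate is nonempty, and Skolemise. Then replace each relation $R(\bar x)$ by an equation $f_R(\bar x)=g_R(\bar x)$ in new function symbols. Let $\psi$ be the resulting universal sentence.

A finite model of $\psi$ yields a finite model of $\chi$. A finite model of $\chi$ yields models of $\psi$ of all sufficiently large finite sizes. The equivalence now follows from Propositions 3.6 and 5.4.

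By Trakhtenbrot's theorem [Tra50], it is undecidable whether a first-order sentence has a finite model. Together with Proposition 3.4, this gives the last two assertions. ∎
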